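# A short proof of persistence and spreading for the Keller–Segel system in a shifting habitat

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorems of Shen and Xue on the parabolic–elliptic Keller–Segel system with a shifting logistic source. Lower bounds follow because a power $u^\theta$, $\theta<1$, is a supersolution of a Fisher–KPP equation without chemotaxis. Upper bounds follow because attraction can only decrease an exponential moment of $u$. The argument also removes two restrictions on the parameters and settles the critical cases.

## 1. Results

Consider
$$
u_t=u_{xx}-\chi(uv_x)_x+u\big(r(x-ct)-bu\big),\qquad 0=v_{xx}-\nu v+\mu u,\qquad x\in\mathbb R, \tag{1}
$$
where $\chi,\nu,\mu>0$, $c\in\mathbb R$ and, throughout,
$$b>\chi\mu .$$
The function $r$ is Hölder continuous, has finite limits $r(\pm\infty)$, and satisfies $r^*:=\sup r>0$. Put $c^*=2\sqrt{r^*}$.

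The datum $u_0\ge0$ is bounded, uniformly continuous and not identically zero. We call it *compact* if it has compact support. We call it *front-like* if it vanishes near $-\infty$ and $\liminf_{x\to+\infty}u_0(x)>0$.

As in [SX], $(u,v)$ denotes the unique global, bounded, nonnegative classical solution, which is continuous up to $t=0$. Its existence is standard ([SS]; see [SX, Proposition 1.1]) and is presupposed by the statements below.

**Theorem A.** *Suppose $r(-\infty)<0<r(+\infty)=r^*$, and let $u_0$ be compact or front-like. Put $c_-=\max\{c,-c^*\}$ and let $\varepsilon>0$.*

1. *As $t\to\infty$, $u\to0$ uniformly on $\{x\le(c_--\varepsilon)t\}$. If $u_0$ is compact, the same holds on $\{x\ge(c^*+\varepsilon)t\}$.*
2. *If $u_0$ is compact and $c\ge c^*$, then $\|u(t,\cdot)\|_\infty\to0$.*
3. *Let $I_\varepsilon=[c_-+\varepsilon,\,c^*-\varepsilon]$ for compact data, where we assume $2\varepsilon<c^*-c_-$. Let $I_\varepsilon=[c_-+\varepsilon,\infty)$ for front-like data. Then*
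$$\liminf_{t\to\infty}\ \inf_{x/t\in I_\varepsilon}u(t,x)>0 .$$
4. *If moreover $b>2\chi\mu$, then $\sup_{x/t\in I_\varepsilon}|u(t,x)-r^*/b|\to0$ as $t\to\infty$.*

Let $\lambda_L$ be the principal eigenvalue of $\phi''+c\phi'+r\phi=\lambda\phi$ on $(-L,L)$ with $\phi(\pm L)=0$. Let $\lambda_\infty$ be its increasing limit as $L\to\infty$.

**Theorem B.** *Suppose $r(\pm\infty)<0$, and let $u_0$ be compact.*

1. *For every $\varepsilon>0$, $u\to0$ uniformly on $\{|x-ct|\ge\varepsilon t\}$ as $t\to\infty$.*
2. *If $\lambda_\infty>0$, then $\liminf_{t\to\infty}\inf_{|x-ct|\le R}u(t,x)>0$ for every $R>0$.*
3. *If $\lambda_\infty\le0$, and in particular if $|c|\ge c^*$, then $\|u(t,\cdot)\|_\infty\to0$.*

### Previous results

For $\chi=0$, results of this kind are due to Li, Bewick, Shang and Fagan [LBSF] and to Berestycki, Diekmann, Nagelkerke and Zegeling [BDNZ]. For $\chi>0$ they are due to Shen and Xue [SX], whose upper bounds on the speed use the additional hypothesis
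$$
b\ge\Big(1+\frac12\,\frac{(\sqrt{r^*}-\sqrt\nu)_+}{\sqrt{r^*}+\sqrt\nu}\Big)\chi\mu. \tag{2}
$$
Their Theorems 1.1 and 1.2 are Theorem A under (2), without the endpoint $c=c^*$ in part 2. Their Theorem 1.3 is contained in Theorem B. It asserts extinction when $|c|>c^*$, or when $\lambda_\infty<0$ and
$$\nu\ge\nu^*:=\tfrac14\big(\sqrt{8r^*+c^2}+|c|\big)^2 .$$
They list $\lambda_\infty=0$ as an open problem.

Xue and Zhao [XZ] and Vo [Vo] recently extended these results to time-periodic media, in Vo's case in $\mathbb R^N$. Both papers retain (2), or its analogue, and build on the method of [SX]. The critical cases are explicitly left open in [Vo].

### What is new

The main contribution is the proof. It replaces the ingredients of [SX] as follows.

| In [SX] | Here |
|---|---|
| A Harnack inequality adapted from [HH], resting on sharp heat kernel bounds for equations with drift | Cauchy–Schwarz for the Gaussian kernel |
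| A truncated drift, existence and uniqueness of entire solutions of an auxiliary problem, and a first-contact argument | Completing a square (Lemma 1) |
| A separate four-step argument for front-like data | The same cosine subsolution as for compact data |
| An exponential barrier from [SSX], requiring (2) | One symmetrization (Lemma 2) |
| Limits of translates and a global stability theorem from [SS] | Evaluating the equation at one maximum point (Lemma 3) |

Sections 2–4 use only the scalar parabolic comparison principle, the strong maximum principle and calculus. Section 5 also uses Rayleigh's formula. It is needed only for Theorem B(3) and the endpoint $c=c^*$.

The statements are also stronger. Neither (2) nor $\nu\ge\nu^*$ is assumed, and the cases $c=c^*$ and $\lambda_\infty=0$ are decided.

Several individual devices are classical. Taking powers to absorb lower-order terms is familiar from Moser's method. Inequality (8) below is a crude version of the Harnack inequalities of [BHR, HH], and the idea of applying Hölder's inequality to the kernel comes from those papers. The symmetrization is the one in the Keller–Segel virial identity (see [BDP]). Compactly supported subsolutions go back to [AW], the threshold $b>2\chi\mu$ to [TW], and penalized maxima are standard.

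## 2. Powers of $u$

Let $M=\sup u$, $a=\sqrt\nu$ and $J(x)=\frac a2e^{-a|x|}$, so that $\int J=1$. The second equation in (1) gives
$$\nu v=\mu J*u,\qquad |v_x|\le av .$$
Writing $r$ for $r(x-ct)$, the first equation becomes
$$
u_t=u_{xx}-\chi v_xu_x+gu,\qquad g:=r-\chi\nu v-(b-\chi\mu)u\le r. \tag{3}
$$
The functions $v_x$ and $g$ are bounded, so $u>0$ for $t>0$ by the strong maximum principle. Constants $C$ below may depend on the solution and on fixed parameters, but never on time or position.

For $\theta>0$, $\theta\ne1$, put $w=u^\theta$. By (3),
$$
w_t-w_{xx}=\theta w\Big[g-\frac{\chi^2v_x^2}{4(1-\theta)}+(1-\theta)\Big(\frac{u_x}{u}-\frac{\chi v_x}{2(1-\theta)}\Big)^2\Big]. \tag{4}
$$
The last term has the sign of $1-\theta$, and the other terms in the bracket are bounded. So for some $K=K(\theta)$ we have $w_t-w_{xx}\ge-Kw$ if $\theta<1$, and $w_t-w_{xx}\le Kw$ if $\theta>1$. The drift has disappeared.

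Let $\Gamma_\tau(x)=(4\pi\tau)^{-1/2}e^{-x^2/(4\tau)}$. Comparison with the heat equation gives, for $t\ge0$ and $\tau>0$,
$$
\begin{aligned}
u(t+\tau)^\theta&\ge e^{-K\tau}\,\Gamma_\tau*u(t)^\theta &&(\theta<1),\\
u(t+\tau)^\theta&\le e^{K\tau}\,\Gamma_\tau*u(t)^\theta &&(\theta>1).
\end{aligned}\tag{5}
$$

We record three immediate consequences.

* **Positivity.** If $u_0$ is front-like and $T>0$, then $u(T,\cdot)$ has a positive infimum on every half-line $[x_1,\infty)$.
* **Tails.** If $u_0$ vanishes near $+\infty$ (or near $-\infty$), then $u$ decays there faster than every exponential, uniformly for bounded $t$.
* **From integrals to values.** Let $\theta>1$, $\kappa\in\mathbb R$ and $1\le\tau\le2$. Since $\Gamma_\tau(x)\le Ce^{-\kappa x}$,
$$
u(t+\tau,x)^\theta\le Ce^{-\kappa x}\int e^{\kappa y}u(t,y)^\theta\,dy. \tag{6}
$$

When integrating by parts we use cutoffs $\zeta_n(x)=\zeta(x/n)$, where $\zeta\in C_c^\infty(\mathbb R)$ equals $1$ near $0$.

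## 3. Three lemmas

**Lemma 1 (reduction to Fisher–KPP).** *For every $\gamma>0$ there are $\theta\in(0,1)$ and $B>0$ such that $w=u^\theta$ satisfies*
$$
w_t\ge w_{xx}+w\big(r(x-ct)-\gamma-Bw\big)\qquad(t\ge1,\ x\in\mathbb R).
$$

*Proof.* Fix $\theta\in(0,1)$ with $(1-\theta)r^*\le\gamma/2$, so that $\theta r\ge r-\gamma/2$. Since $v_x^2\le\nu v^2\le Cv$, identity (4) gives
$$
w_t-w_{xx}\ge w\big(r-\gamma/2-C_1(u+v)\big) \tag{7}
$$
for some $C_1>0$. It remains to show that $v$ is small where $w$ is small.

Fix $t\ge1$ and let $F=\Gamma_1*u(t-1)^2$. Then $F\le M^2$. Since $u^2\le M^{2-\theta}w$, the two inequalities in (5) give
$$u(t,\cdot)^2\le CF,\qquad F\le Cw(t,\cdot).$$
The identity $\Gamma_1(z+y)^2=e^{y^2/2}\,\Gamma_1(z)\Gamma_1(z+2y)$ and Cauchy–Schwarz give
$$F(x+y)^2\le e^{y^2/2}F(x)F(x+2y).$$
Combining these inequalities,
$$
u(t,x+y)\le Ce^{y^2/8}\,w(t,x)^{1/4}. \tag{8}
$$
Therefore
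$$
v(t,x)\le\frac\mu\nu\int J(y)\min\big\{M,\ Ce^{y^2/8}w(t,x)^{1/4}\big\}\,dy .
$$
By dominated convergence there is $\delta>0$ such that $C_1(u+v)\le\gamma/2$ wherever $t\ge1$ and $w\le\delta$. With $B=C_1\sup(u+v)/\delta$, it follows that $C_1(u+v)\le\gamma/2+Bw$ for all $t\ge1$ and all $x$. Insert this in (7). ∎

**Lemma 2 (attraction does not speed up the front).** *If $u_0$ vanishes near $\pm\infty$, then, with the same choice of sign,*
$$
u(t,x)^2\le Ce^{-\sqrt{r^*}\,(\pm x-c^*t)}\qquad(t\ge1,\ x\in\mathbb R).
$$

*Proof.* Let $\kappa=\pm\sqrt{r^*}$, $\psi(x)=e^{\kappa x}$ and $m(t)=\int u(t,x)\psi(x)\,dx$. Multiply (1) by $\zeta_n\psi$, integrate by parts, and let $n\to\infty$ using the tail bound. This gives
$$
m(t)=m(0)+\int_0^t\!\!\int u\big[\psi''+(r-bu)\psi+\chi v_x\psi'\big].
$$
Since $J'$ is odd, exchanging $x$ and $y$ in an absolutely convergent integral shows that, at each time,
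$$
\int uv_x\psi'\,dx=\frac{\mu}{2\nu}\iint J'(x-y)\big(\psi'(x)-\psi'(y)\big)u(x)u(y)\,dx\,dy\le0 .
$$
The inequality holds because $\psi'$ is increasing and $J'(x-y)$ has the sign of $y-x$.

As $\psi''=r^*\psi$ and $r\le r^*$, Gronwall's inequality gives $m(t)\le m(0)e^{2r^*t}$. Now apply (6) with $\theta=2$ and $\tau=1$, and use $u^2\le Mu$. ∎

**Lemma 3 (limits far from the habitat edge).** *Let $p_n=(t_n,x_n)$ with $t_n\to\infty$.*

(a) *If $x_n-ct_n\to\pm\infty$ and the corresponding limit $r(\pm\infty)$ is negative, then $u(p_n)\to0$.*

(b) *Suppose $b>2\chi\mu$, $x_n-ct_n\to+\infty$ and $r(+\infty)=r^*$. Suppose also that $u\ge\delta>0$ on discs centred at $p_n$ whose radii tend to infinity. Then $u(p_n)\to r^*/b$.*

*Proof.* Let $q=u$ in case (a) and $q=u-r^*/b$ in case (b). Fix $\eta>0$ and put $\rho_n(p)=\sqrt{1+|p-p_n|^2}$. The function $|q|-\eta\rho_n$ attains its maximum over $[0,\infty)\times\mathbb R$ at some point $\hat p_n$. Comparing with its value at $p_n$ gives
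$$
|q(p_n)|\le|q(\hat p_n)|,\qquad |\hat p_n-p_n|\le1+\|q\|_\infty/\eta .
$$
In particular, $\hat p_n$ is an interior point for large $n$, and $r(x-ct)$ has the same limit along $\hat p_n$ as along $p_n$.

Choose $s=\pm1$ with $sq(\hat p_n)=|q(\hat p_n)|$. Then $sq-\eta\rho_n$ is also maximal at $\hat p_n$. At that point $|u_t|\le\eta$, $|u_x|\le\eta$ and $su_{xx}\le\eta$. By (3),
$$
-s\,g\,u\le C_0\eta\quad\text{at }\hat p_n,\qquad C_0:=2+\chi\|v_x\|_\infty. \tag{9}
$$

(a) Here $s=1$ and $-g\ge-r$. Hence $\limsup_n u(p_n)\le C_0\eta/|r(\pm\infty)|$. Let $\eta\to0$.

(b) Here
$$-g=(b-\chi\mu)q+\chi\mu J*q+(r^*-r).$$
Since $\rho_n$ is 1-Lipschitz, maximality gives $|q(\hat p_n+(0,y))|\le|q(\hat p_n)|+\eta|y|$. So $|J*q|\le|q|+\eta/a$ at $\hat p_n$. For large $n$ we have $u(\hat p_n)\ge\delta$, and (9) yields
$$
(b-2\chi\mu)\,|q(\hat p_n)|\le\frac{C_0\eta}{\delta}+\frac{\chi\mu\eta}{a}+o(1).
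$$
Let $n\to\infty$ and then $\eta\to0$. ∎

## 4. Spreading and persistence

**Proof of Theorem A(1).** Lemma 3(a) gives uniform decay on $\{x\le(c-\varepsilon)t\}$. Lemma 2 gives it on $\{x\le(-c^*-\varepsilon)t\}$ and, for compact data, on $\{x\ge(c^*+\varepsilon)t\}$. ∎

**Proof of Theorem A(2) for $c>c^*$.** With $\varepsilon=(c-c^*)/2$, the two regions in part 1 cover $\mathbb R$. ∎

**Proof of Theorem A(3).** Put $\sigma_1=c_-+\varepsilon$. Through each point $(t_0,x_0)$ with $t_0>0$ and $x_0/t_0\in I_\varepsilon$, draw the line $X(t)=x_0+\sigma(t-t_0)$, where
$$
\sigma=x_0/t_0\ \ \text{for compact data},\qquad \sigma=\min\{\sigma_1,0\}\ \ \text{for front-like data}.
$$
In both cases $X(t)\ge\sigma_1t$ for $0\le t\le t_0$, and $\sigma$ stays in a fixed compact subset of $(-c^*,c^*)$. All constants chosen below are independent of $(t_0,x_0)$.

Choose $\omega>0$ with $\sigma^2/4\le r^*-4\omega^2$ for all these $\sigma$, and put $L=\pi/(2\omega)$. Since $\sigma_1>c$, there is $T\ge1$ such that $r(x-ct)\ge r^*-\omega^2$ whenever $t\ge T$ and $x\ge\sigma_1t-L$. For $t_0>T$, Lemma 1 with $\gamma=\omega^2$ gives
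$$
w_t-w_{xx}\ge w(r^*-2\omega^2-Bw)\quad\text{on }S=\{T\le t\le t_0,\ |x-X(t)|\le L\}.
$$
The base of $S$ lies in a fixed compact interval for compact data, and in a fixed right half-line for front-like data. In both cases $w(T,\cdot)\ge w_0$ there for some constant $w_0>0$.

On $S$ define
$$
\Phi=\delta e^{-\sigma y/2}\cos\omega y,\qquad y=x-X(t),\qquad \delta=e^{-c^*L/2}\min\{w_0,\ \omega^2/B\}.
$$
Then $\Phi\le w$ on the base, $\Phi=0$ on the sides, and $0\le B\Phi\le\omega^2$. Also
$$
\Phi_t-\Phi_{xx}=(\sigma^2/4+\omega^2)\Phi\le\Phi\,(r^*-2\omega^2-B\Phi).
$$
By comparison $w\ge\Phi$ on $S$. In particular, $u(t_0,x_0)\ge\delta^{1/\theta}$. ∎

**Proof of Theorem A(4).** Let $t_n\to\infty$ and $x_n/t_n\in I_\varepsilon$. Then $x_n-ct_n\to+\infty$, and the cone $\{x/t\in I_{\varepsilon/2}\}$ contains discs centred at $(t_n,x_n)$ with radius a small fixed multiple of $t_n$. By part 3, applied with $\varepsilon/2$, the hypotheses of Lemma 3(b) hold. Hence $u(t_n,x_n)\to r^*/b$. ∎

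**Proof of Theorem B(1) and B(2).** Part 1 follows from Lemma 3(a).

For part 2, choose $L>R$ with $\lambda_L>0$, and let $\phi$ be a positive principal eigenfunction. Apply Lemma 1 with $\gamma=\lambda_L/2$. On $\{t\ge1,\ |x-ct|\le L\}$ put $\Phi=\delta\phi(x-ct)$. Take $\delta>0$ so small that $B\Phi\le\gamma$, and that $\Phi\le w$ at $t=1$. Then
$$\Phi_t-\Phi_{xx}=(r-\lambda_L)\Phi\le\Phi\,(r-\gamma-B\Phi).$$
By comparison $w\ge\Phi$ for all $t\ge1$. Since $\min_{[-R,R]}\phi>0$, the claim follows. ∎

*Remark.* Lemma 2 uses $b>\chi\mu$ only through the boundedness of $u$. So, for every $\chi>0$, no bounded solution with compact datum spreads faster than $2\sqrt{r^*}$. For constant $r$ this confirms, for system (1), the expectation stated by Hamel and Henderson after Theorem 1.2 of [HH].

## 5. Extinction when $\lambda_\infty\le0$

The usual substitution $\phi=e^{-cy/2}f$ makes the eigenvalue problem self-adjoint. Rayleigh's formula then gives $\lambda_\infty\le r^*-c^2/4$ and
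$$
\int\big[-f'^2+(r(y)-c^2/4)f^2\big]\,dy\le\lambda_\infty\int f^2\,dy\qquad\text{for all }f\in C_c^1(\mathbb R). \tag{10}
$$
In particular, $|c|\ge c^*$ implies $\lambda_\infty\le0$.

**Lemma 4.** *If $u_0$ is compact and $\lambda_\infty\le0$, then $\sup_x e^{c(x-ct)}u(t,x)^3\to0$ as $t\to\infty$.*

*Proof.* Reflecting $x$ if necessary, assume $c\ge0$. Regard $u$ and $v$ as functions of $t$ and $y=x-ct$. Then $z=e^{cy/2}u$ solves
$$
z_t=z_{yy}+(r(y)-c^2/4)z-\chi v_yz_y+\big(\tfrac12\chi cv_y-\chi v_{yy}-bu\big)z .
$$
Multiply by $2\zeta_n^2z$, integrate by parts, and apply (10) to $f=\zeta_nz$:
$$
\frac d{dt}\int\zeta_n^2z^2\le\int\zeta_n^2z^2\big(\chi cv_y-\chi v_{yy}-2bu\big)+2\int\big(\zeta_n'^2+\chi v_y\zeta_n\zeta_n'\big)z^2 .
$$
Integrate in time and let $n\to\infty$. The last term vanishes in the limit by the tail bound. Put $D(t)=\int e^{cy}u^3\,dy$. Using $v_{yy}=\nu v-\mu u$, we obtain
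$$
(2b-\chi\mu)\int_0^TD\,dt\le\int e^{cy}u_0^2\,dy+\chi\int_0^T\!\!\int e^{cy}u^2(cv_y-\nu v)\,dy\,dt. \tag{11}
$$

If $\nu\ge c^2$, the last term is nonpositive because $|v_y|\le\sqrt\nu\,v$. This already covers the range $\nu\ge\nu^*$ of [SX].

For general $\nu$ we use one more identity. At a fixed time, put $k=c+a$ and
$$
P(y)=\int_{-\infty}^ye^{-a(y-\xi)}u(\xi)\,d\xi,\qquad Q(y)=\int_y^\infty e^{-a(\xi-y)}u(\xi)\,d\xi .
$$
Then $P'=u-aP$, $Q'=aQ-u$ and $v_y=\frac\mu2(Q-P)$. Consequently $(e^{cy}PQ^2)'=e^{cy}(kPQ^2+uQ^2-2uPQ)$, and expanding the squares verifies
$$
\tfrac14u^3-ku^2(Q-P)+k^2e^{-cy}\big(e^{cy}PQ^2\big)'=kP(kQ-u)^2+u\big(kQ-\tfrac12u\big)^2\ge0 .
$$
Multiply by $e^{cy}$ and integrate. By the tail bound, $e^{cy}PQ^2\to0$ at both ends. Since $0\le c<k$, we get
$$c\int e^{cy}u^2v_y\,dy\le\frac\mu8D .$$
Because $2b>\frac98\chi\mu$, inequality (11) now gives $\int_0^\infty D\,dt<\infty$ for every $\nu>0$.

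Return to the variable $x$. For $t\ge2$ and $1\le\tau\le2$, inequality (6) with $\theta=3$ and $\kappa=c$ gives $e^{c(x-ct)}u(t,x)^3\le CD(t-\tau)$. Averaging over $\tau$,
$$
\sup_x e^{c(x-ct)}u(t,x)^3\le C\int_{t-2}^{t-1}D\longrightarrow0 .\qquad∎
$$

**Proof of Theorem B(3), and of Theorem A(2) for $c=c^*$.** In both cases $\lambda_\infty\le0$. It suffices to show that $u(t_n,x_n)\to0$ whenever $t_n\to\infty$ and $x_n-ct_n$ has a limit $\ell\in[-\infty,+\infty]$.

If $\ell$ is finite, use Lemma 4. If $\ell=-\infty$, use Lemma 3(a). If $\ell=+\infty$, use Lemma 3(a) for Theorem B, and Lemma 4 for Theorem A, where $c>0$. ∎

*Remark.* The arXiv version of [SX] proves extinction for $\lambda_\infty<0$ from the bound $|\phi'|\le\sqrt{\nu^*}\,\phi$ for a positive eigenfunction on $\mathbb R$ (Lemma 4.3 there). Its derivation uses $2r^*+r-\lambda_\infty\ge0$, which the hypotheses do not guarantee. Indeed, if $c=0$ and $r$ is constant near $+\infty$, then $|\phi'/\phi|\to\sqrt{\lambda_\infty-r(+\infty)}$. This exceeds $\sqrt{\nu^*}=\sqrt{2r^*}$ when $r(+\infty)$ is very negative. Lemma 4 needs no such bound, so it also closes this gap.
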